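# The O(N) Sigma Model Coupled to 2-D Quantum Gravity: A Solution to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conformal invariance conditions for the O(N) sigma model coupled to 2-D gravity to all orders in the loop expansion, for every $N\ge3$ and every matter central charge $c\le25$. The regular solution is unique, each order is given by one quadrature, and the expansion is uniform on the whole target space. At $N=26$ it reduces to Zhao's flat solution, whose uniqueness we also prove. At large $N$ the target space is a paraboloid, and all $1/N$ corrections are rational functions. In this limit we obtain in closed form the dressing of every traceless tensor and the complete gravitationally dressed beta function.

---

The O(N) sigma model is the theory of a unit vector $n^i$ with the action

$$I={1\over 8\pi e^2}\int d^2\sigma\,\partial n^i\partial n^i. \tag{1}$$

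For $N\ge3$ it is asymptotically free and massive. On a fixed flat surface it can be solved by the $1/N$ expansion [1] or through its factorized S-matrix [2].

Much less is known when the surface fluctuates. Klebanov, Kogan and Polyakov [3] showed that gravity multiplies the one-loop beta function by $2/Q\alpha$ (see also [4]), where

$$Q^2={25-c\over3},\qquad \alpha={Q-\sqrt{Q^2-8}\over2}.$$

They posed the problem of finding the full effect. The next order was studied in [5,6]. Zhao [7] found a solution valid to all orders at $N=26$, where the model is the critical string in polar coordinates. He asked whether this solution is unique, what happens for $N$ near 26, and how his beta function is related to that of [3], which diverges at $N=26$. We treat general $N$ and answer these questions. For the model (1) alone, $c=N-1$. We also allow a decoupled conformal field theory to be added, so that $c$ and $N$ can be varied separately.

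In the conformal gauge [8] the Liouville field $\phi$ and $n^i$ are the coordinates of an $N$-dimensional target space. Its metric $G$ and dilaton $\Phi$ must make the Weyl anomaly coefficients vanish. With $\alpha'=2$ these are [9]

$$\begin{aligned}\beta^G_{ij}&=R_{ij}-\nabla_i\nabla_j\Phi+R_{iklp}R_j{}^{klp}+\dots,\\ \beta^\Phi&=\nabla^2\Phi+(\nabla\Phi)^2-Q^2+\tfrac12R_{ijkl}R^{ijkl}+\dots.\end{aligned}\tag{2}$$

A function $V$ on the target space is a physical operator if

$$\nabla^2V+\nabla\Phi\cdot\nabla V+2V+\dots=0.\tag{3}$$

We call a term with $2L$ derivatives an $L$-loop term. The higher terms are not known in general, and we need only three standard facts about them in minimal subtraction [9,10].

(i) For each $L\ge2$ there are finitely many terms. Each is a contraction, with an $N$-independent coefficient, containing at least one factor $\nabla^kR_{ijpq}$, $k\ge0$. The only other factors are at most one derivative $\nabla^k\Phi$, $k\ge1$, in $\beta^\Phi$, and exactly one $\nabla^kV$ in (3).

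(ii) Each contraction is connected. This expresses the fact that decoupled sigma models renormalize independently.

(iii) The Curci–Paffuti identity [10] holds:

$$\partial_i\beta^\Phi=\partial_i(G^{jk}\beta^G_{jk})-2\nabla^j\beta^G_{ij}-2\beta^G_{ij}\nabla^j\Phi+\dots,\tag{4}$$

where the dots are local, linear in $\beta^G$, and of higher loop order.

An O(N) invariant background has $G=d\phi^2+a^2(\phi)\,dn^idn^i$ and $\Phi=\Phi(\phi)$. Its running coupling is $e^2=1/a^2$. The behaviour required in [3] at large $\phi$ is

$$a^2={2(N-2)\over Q}\phi+{\cal O}(\log\phi),\qquad\Phi=Q\phi+{\cal O}(\log\phi).\tag{5}$$

At one loop (2) is the equation of a steady Ricci soliton. Its complete nonflat O(N) invariant solution is Bryant's soliton [11], which is explicit for $N=5$ [12]. By [13] there is no other, so we ask for solutions that are smooth at $a=0$. The analogue for $N=2$ is the cigar, which is an exact coset model [14]. For $N\ge3$ and $Q\ne0$ we know of no result to all orders. Correcting a background loop by loop is a familiar idea [15]. What has to be shown is that the corrections are regular everywhere, are unique, and do not spoil (5).

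We now state the solution. Put $x^i=an^i$ and

$$m=N-2,\qquad\nu={1\over m},\qquad\epsilon={Q^2\over m},\qquad s=\epsilon\nu\,x^2,\qquad y={1\over1+s}.\tag{6}$$

The origin is at $y=1$ and infinity is at $y=0$. For $Q^2>0$, any smooth invariant background can be written near the origin as

$$G=dx^2+\epsilon\nu\,F(s)\,(x\cdot dx)^2,\qquad d\Phi=\epsilon\,v(s)\,x\cdot dx.\tag{7}$$

At fixed $N$ and $s$, each loop costs one power of $\epsilon$. For the model (1) alone, $\epsilon=(26-N)/3m$. "To all orders" will mean as a formal power series, and we make no claim of convergence.

**(A)** *For every $N\ge3$ the equations $\beta^G=\beta^\Phi=0$ have exactly one solution $F=\sum F_k\epsilon^k$, $v=\sum v_k\epsilon^k$ with coefficients smooth at $s=0$. All the coefficients are smooth functions of $y$ on the closed interval $[0,1]$. At $y=0$ we have $F_0=v_0=1$, and $F_k=v_k=0$ for $k\ge1$. For $Q=0$ the only perturbative invariant solution smooth at the origin is flat space with constant dilaton.*

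**(B)** *Each $F_k$ and $v_k$ has an asymptotic expansion in powers of $\nu$, uniform on $[0,1]$, whose coefficients are polynomials in $y$. Through two loops, and to second order in $\nu$ and $\epsilon$,*

$$\begin{aligned}F&=1-3\nu y+\nu^2(16y^3-9y^2)+\epsilon\nu(y^2-4y)+\dots,\\ v&=1-2\nu y+\nu^2(10y^3-6y^2)+\epsilon\nu(y^2-2y)+\dots.\end{aligned}\tag{8}$$

**(C)** *Let $N\to\infty$ with $c\le25$ and $me$ fixed, and define the scale by the cosmological constant operator as in [3]. At every loop order, the $1/N$ expansion of the dressed beta function begins with*

$${de^2\over d\log\Lambda}=-m\,e^4(1+\rho),\qquad\rho=\sqrt{1-c+3m^2e^2\over25-c+3m^2e^2}.\tag{9}$$

*This holds wherever $3m^2e^2>c-1$, and hence at all couplings if $c<1$.*

To prove (A), we first find the form of the unknown terms of (2) on the background (7). Put $X=\sqrt{\epsilon\nu}\,x$, $\omega=X\cdot dX$ and $\psi=1/(1+sF)$. Then $G=g/\epsilon\nu$ with $g=dX^2+F\omega^2$, and $d\Phi=mv\omega$. A prime will denote $d/ds=-y^2d/dy$. In the metric $g$ one has

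$$\begin{aligned}&|\omega|^2=s\psi,\qquad df=2f'\omega,\qquad\nabla_i\omega_j=\psi g_{ij}+{\psi'\over\psi}\omega_i\omega_j,\\ &R_{ijkl}=F\psi\,g_{ik}g_{jl}+{(F\psi)'\over\psi}(g_{ik}\omega_j\omega_l+g_{jl}\omega_i\omega_k)-(k\leftrightarrow l).\end{aligned}\tag{10}$$

The sectional curvature is $-\psi'$ on radial planes and $F\psi$ on tangential ones.

Let $\epsilon E_r$ and $\epsilon E_\theta$ be the radial and tangential eigenvalues of $\beta^G$ with respect to $G$, and let $\beta^\Phi=m\epsilon E_\Phi$. From (10),

$$\begin{aligned}E_\theta&=\psi(F-v)-\nu\psi'+b_\theta,\\ E_r&=-(1+\nu+sv)\psi'-\psi v-2s\psi v'+b_r,\\ E_\Phi&=\psi v(1+\nu+sv)+\nu(\psi v+2s\psi v'+sv\psi')-1+b_\Phi.\end{aligned}\tag{11}$$

The $b$'s collect all terms with $L\ge2$. At two loops

$$b_\theta=2\epsilon\nu(F^2\psi^2+\nu\psi'^2),\quad b_r=2\epsilon\nu(1+\nu)\psi'^2,\quad 2b_\Phi=\nu b_r+(1+\nu)b_\theta.\tag{12}$$

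Let ${\cal A}$ be the ring of smooth functions of $y\in[0,1]$. Suppose that the coefficients of $F$ and $v$ lie in ${\cal A}$ and that $F_0>0$. Then $\psi$ is $y$ times an invertible series. By (10), each covariant derivative brings at least one more factor of $y$. Thus $\nabla^kR_{ijpq}$ and $\nabla^k\Phi$ are sums of products of $g$ and $\omega$, with coefficients in $y^{k+1}{\cal A}$ and $y^{k-1}{\cal A}$ respectively.

Each factor therefore carries at least half as many powers of $y$ as it has derivatives. The one exception is a single $\nabla\Phi$, which falls short by one half. The total power is an integer, so *the $L$-loop part of each $b$ lies in $\epsilon^{L-1}y^L{\cal A}[[\epsilon]]$.*

There are three equations for two functions. We impose the two combinations

$$C\equiv E_\Phi+\nu E_r-(1+\nu)E_\theta=0,\qquad(1+\nu+sv)E_\theta-\nu E_r=0.$$

After division by $\psi$ they read

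$$(1+\nu+s)F=sv^2+2(1+\nu)v-1+B_1,\tag{13a}$$

$$2\nu sv'+\nu v+(1+\nu+sv)(F-v)+B_2=0,\tag{13b}$$

where

$$\psi B_1=b_\Phi+\nu b_r-(1+\nu)b_\theta,\qquad\psi B_2=(1+\nu+sv)b_\theta-\nu b_r.$$

By the estimate above, $B_1\in\epsilon y{\cal A}[[\epsilon]]$ and $B_2\in\epsilon{\cal A}[[\epsilon]]$.

The third equation then holds automatically. In our variables (4) is

$$sC'=(1+\nu)E_\theta-(1+\nu+sv)E_r+\epsilon\,(\text{terms linear in }E_r,E_\theta).\tag{14}$$

Suppose (13) holds, and take the lowest order in $\epsilon$ at which $(E_r,E_\theta)$ is not zero. At that order (13b) and (14) are two homogeneous algebraic equations for $E_r$ and $E_\theta$. Up to sign their determinant is $(1+\nu+sv_0)^2-\nu(1+\nu)$, which is positive because $v_0>0$, as shown next. Hence $E_r=E_\theta=0$ to all orders, and $C=0$ gives $E_\Phi=0$.

The lowest order of (13) is Bryant's soliton. We rederive it because we need its bounds and its smoothness in $y$. Eliminating $F$ gives

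$$2\nu sv'=H(s,v)\equiv{(1+\nu+sv)\,[1-(1+\nu)v+sv(1-v)]\over1+\nu+s}-\nu v.\tag{15}$$

Since $H(0,v)=1-(1+2\nu)v$, a smooth solution must start at $v_*=m/N$. The exponent at this regular singular point is $-N/2$. So there is an analytic solution $v_0$ by the Briot–Bouquet theorem, and no other solution is smooth at $s=0$. It has $v_0'(0)>0$. Moreover, for $s>0$,

$$H(s,v_*)={2\nu sv_*^2(1+sv_*)\over1+\nu+s}>0,\qquad H(s,1)=-2\nu<0.$$

Therefore $v_0$ exists for all $s$ and obeys

$$1-{2\over N}\le v_0<1.\tag{16}$$

At large $s$, (15) becomes $2\nu v'=v^2(1-v)+{\cal O}(1/s)$, so $v_0\to1$.

To see that $v_0\in{\cal A}$, write (15) as $-2\nu(1-y)y^2\,dv/dy=yH$. The right side is smooth, and at $y=0$ it has a simple zero at $v=1$. So there is a unique formal solution in powers of $y$ starting with 1. By Borel's lemma it is the Taylor series of some function in ${\cal A}$. The difference $w$ between this function and $v_0$ obeys $2\nu w'+(1+o(1))w={\cal O}(s^{-M})$ for every $M$. Hence $w$ decays faster than any power, and by the equation so do its derivatives. Thus $v_0\in{\cal A}$.

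Now (13a) and (16) give $F_0\in{\cal A}$ and $F_0>0$, with $F_0=1$ at $y=0$. In particular the metric is complete on ${\bf R}^N$.

Next assume (A) below order $k$. At order $\epsilon^k$ the $B$'s involve only lower coefficients. Equation (13a) gives

$$F_k={2(1+\nu+sv_0)\over1+\nu+s}\,v_k+(\text{a known element of }y^2{\cal A}),$$

and (13b) becomes

$$2\nu sv_k'+Pv_k=f_k,\qquad P=-\partial_vH(s,v_0),\tag{17}$$

with a known $f_k\in{\cal A}$. Here $P=1+2\nu$ at $s=0$, while $yP\in{\cal A}$ equals 1 at $y=0$. The homogeneous solution diverges as $s^{-N/2}$ at the origin. The only regular solution is therefore

$$v_k(s)={m\over2}\int_0^s{dt\over t}\,f_k(t)\,\exp\Big(-{m\over2}\int_t^s{P(u)\over u}\,du\Big).\tag{18}$$

With $t=s\tau$ the exponential is $\tau^{N/2}$ times a smooth function, so $v_k$ is smooth at $s=0$. At infinity (17) has a formal solution in powers of $y$ without constant term. The argument used for $v_0$ then gives $v_k\in y{\cal A}$, and hence $F_k\in y{\cal A}$. This completes the induction.

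It remains to treat $Q=0$, which is the uniqueness question of [7]. Keep $\epsilon$ in (7) as a free loop-counting parameter. The only change in (11) is that the term $-1$ disappears, so (13a) becomes $(1+\nu)F=sv^2+2(1+\nu)v+B_1$. At lowest order (13b) then gives

$$(sv^2)'=-{v^2(1+\nu+sv)^2\over\nu(1+\nu)}\le0.$$

A solution regular at the origin must have $v_0=F_0=0$. At the first order where the background is nontrivial the $B$'s do not contribute, since they contain a curvature and a further factor $\epsilon$. So $F_k=2v_k$ and $2\nu sv_k'+(1+2\nu)v_k=0$, and regularity forces $v_k=0$. This proves (A).

We turn to (B). That gravity and sigma models simplify in many dimensions is well known [16]. What we need is a count of the powers of $N$ in an arbitrary term.

Consider a connected contraction with $2L$ derivatives, $r$ free indices, $q$ curvature factors and $p$ factors $\nabla^k\Phi$. Draw it as a graph with the factors as vertices. It has $L+q-r/2$ lines, and so $L+1-p-r/2$ independent cycles. Now insert (10), which does not contain $N$. A factor $N$ arises only from a closed chain of $g$'s. Different chains share no line, so they are independent cycles. Each $\Phi$ brings a factor $m$, and passing from $g$ to $G$ brings $(\epsilon\nu)^L$. In an orthonormal frame the term is therefore

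$${\cal O}\big(m^{1-r/2}\,\epsilon^L\big).\tag{19}$$

It follows that the $b$'s contain no negative powers of $\nu$.

Multiply (13) by $y$. At $\nu=\epsilon=0$ the equations are

$$F=(1-y)v^2+y(2v-1),\qquad[y+(1-y)v](F-v)=0.$$

They are solved by $F=v=1$. Their linearization there is $(\delta F-2\delta v,\ \delta F-\delta v)$, which is a constant invertible matrix. Since $\psi=y/[1+(1-y)(F-1)]$, all operations in these equations preserve power series in $\nu$ and $\epsilon$ with coefficients polynomial in $y$. So there is a unique solution of this kind starting with $F=v=1$, and finding it requires no integration. Using (12) one gets (8).

This series is the expansion of the solution (A). Truncate it at order $\nu^M$, and let $w$ be the difference between $v_k$ and the truncated coefficient of $\epsilon^k$. By (16), $v_0=1+{\cal O}(\nu)$ uniformly. So $w$ obeys an equation of the form (17) with $P=(1+s)(1+{\cal O}(\nu))$. For $P>0$, (18) gives $|w|\le\sup|f/P|$. Differentiating $j$ times gives an equation of the same form for $(1+s)^jw^{(j)}$. Its source is ${\cal O}(\nu^M)(1+s)$ once the corresponding bounds hold for smaller $j$, and for smaller $k$ with all $j$. By induction $(1+s)^jw^{(j)}={\cal O}(\nu^M)$ uniformly, and (13a) gives the same for $F_k$. This proves (B).

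At fixed $c$ we have $\epsilon=Q^2\nu$. Each order in $1/N$ then involves only finitely many loops and is exact in $c$. At leading order $F=v=1$, which is the background induced on a paraboloid in flat space with a linear dilaton:

$$G=dx^2+d\xi^2,\qquad\Phi=Q\xi,\qquad\xi={Q\,x^2\over2m}.\tag{20}$$

Keeping $c$ fixed at large $N$ requires added matter of negative central charge. For the model (1) alone, $\epsilon\to-1/3$ instead. This case is covered by one further rule of minimal subtraction, which we use only here. Beyond one loop, $\beta^G$ has no contraction within a single factor, because tadpole graphs give no simple pole.

Given this rule, every closed chain uses at least two of the $L+q-1\le2L-1$ lines. There are then at most $L-1$ chains, and $b_r,b_\theta={\cal O}(\nu)$. At $\nu=0$, (11) gives $F=v$ and $v'=0$, and the value at $y=0$ fixes $v=1$. So (20) is the $N=\infty$ solution to all orders in $\epsilon$. For $\epsilon<0$ the coordinate $\xi$ is timelike. The metric is then Lorentzian at large $x$, and it is singular at $s=-1$, where it changes signature.

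Let us compare the solution with (5) at finite $N$. Terms with $L\ge3$ are too small at $y=0$ to affect the first Taylor coefficients. So (12) and (13) give, exactly in $N$ and $c$,

$$F=1-\nu(3+4\epsilon)y+{\cal O}(y^2),\qquad v=1-2\nu(1+\epsilon)y+{\cal O}(y^2).\tag{21}$$

Integrating $d\phi=da/\sqrt\psi$ and $\Phi'=mv/2$, we find

$$\begin{aligned}a^2&={2(N-2)\over Q}\phi+\Big(2-{(N-2)(N-5)\over2Q^2}\Big)\log\phi+{\cal O}(1),\\ \Phi&=Q\phi-{N-1\over4}\log\phi+{\cal O}(1).\end{aligned}\tag{22}$$

Thus (5) holds to all orders for $a\gg m/Q$. For $a\ll m/Q$ we have instead $a\approx\phi$, which is Zhao's solution. As $Q\to0$ the crossover moves to infinity, and this is why (5) fails at $N=26$.

We now construct the physical operators, keeping any finite number of loops in (3). Let $h_l(x)$ be a harmonic polynomial homogeneous of degree $l$, so that $h_l(n)$ is a component of the traceless tensor of rank $l$. Put

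$$z=\sqrt2\,a,\qquad\mu=l+{m\over2},\qquad u_j=h_l(x)\,z^{j-\mu}J_{\mu+j}(z).$$

*At each order in $Q^2$, at fixed $x$ and $N$, the regular dressing of $h_l(n)$ is a finite combination of the $u_j$. It is unique up to normalization.*

Indeed, the Bessel recurrences give

$$\begin{aligned}(\partial^2+2)u_j&=4j\,u_{j-1},\\ x\cdot\partial\,u_j&=(l+2j)u_j-u_{j+1},\\ 2x^2u_j&=2(\mu+j+1)u_{j+1}-u_{j+2}.\end{aligned}\tag{23}$$

By (A), each order of the operator in (3) is an invariant differential operator with polynomial coefficients. It is therefore a polynomial in $x^2$, $x\cdot\partial$ and $\partial^2$, and it preserves the span of the $u_j$. The lowest order, $\partial^2+2$, maps this span onto itself. Its only regular zero mode with the given angular dependence is $u_0$. The claim follows by induction.

For example, the one-loop operator is $\partial^2+2-K(x\cdot\partial)^2+{\cal O}(Q^4)$, where $K=Q^2/N(N-1)$ is the curvature at the origin. It gives

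$$V_l=u_0+{K\over12}\big[3l^2u_1-3(l+1)u_2+u_3\big]+{\cal O}(Q^4).\tag{24}$$

At $N=26$ only $u_0\propto a^{-12}J_{12+l}(\sqrt2a)\,h_l(n)$ remains. This is the dressing conjectured for general rank in eq. (29) of [7]. The integral identity stated there is a case of Bochner's formula [17].

At large $N$ the dependence on $Q$ can be summed. Take $h_l\propto(\zeta\cdot X)^l$ with $\zeta$ a complex null vector; such polynomials span the harmonic ones. Write

$$V_l=(\zeta\cdot X)^l\exp\Big(-{m\over2}\int_0^s\sigma_l\,ds\Big).\tag{25}$$

Then $d\log V_l=l\eta-m\sigma_l\omega$, where $\eta=d\log(\zeta\cdot X)$ satisfies

$$\eta\cdot\omega=\psi,\qquad\eta\cdot\eta=-F\psi,\qquad\nabla_i\eta_j=-\eta_i\eta_j-\psi\,[Fg_{ij}+(F'-F^2)\omega_i\omega_j].$$

These relations do not contain $N$. So the count (19) applies with $\log V$ in place of $\Phi$, and each appearance of $l$ costs an extra factor $\nu$.

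Divide a higher-loop term of (3) by $V$, and expand $\nabla^kV/V$ in derivatives of $\log V$. The graph splits into closed connected pieces. At fixed $Q$, a piece with $2L'$ derivatives is ${\cal O}(\nu^{L'-1})$. By (i) some piece contains a curvature. By (ii) that piece also contains a derivative of $\log V$, so it has $L'\ge2$. Hence every higher-loop term is ${\cal O}(\nu)$, and its dependence on $l$ is ${\cal O}(\nu^2)$.

Evaluating the one-loop terms with (B), we find that (3) takes the form

$$Q^2\big[(1-y)\sigma_l^2-\sigma_l-2\nu ly\,\sigma_l\big]+2=\nu\,W[\sigma_l]+{\cal O}(\nu^2),\tag{26}$$

where the differential polynomial $W$ does not depend on $l$.

At $\nu=0$ the roots are $(1\pm\rho)/2(1-y)$, where $\rho^2=1-8(1-y)/Q^2$. This is the $\rho$ of (9). The upper root behaves as $1/s$ at the origin and is excluded. The linearization of (26) about the lower root is multiplication by $-Q^2\rho$, so all orders in $\nu$ are determined algebraically wherever $\rho>0$. In particular

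$$\sigma_0={4\over Q^2(1+\rho)}+{\cal O}(\nu),\qquad\sigma_l-\sigma_0=-{2\nu ly\,\sigma_0\over\rho}+{\cal O}(\nu^2).\tag{27}$$

For $c<1$ the cosmological constant operator $V_0$ is thus positive, and $\log V_0\sim-\alpha\phi$ at infinity. Regularity at the origin selects the usual branch [8].

The second formula in (27) gives $d\log(V_l/V_0)/d\log a=l/\rho+{\cal O}(\nu)$. Let $\rho_0=\sqrt{(1-c)/(25-c)}$, so that $s=(1-\rho^2)/(\rho^2-\rho_0^2)$. Integrating, we obtain the dressing of every traceless tensor at $N=\infty$ and $c<1$:

$$V_l\propto V_0\,Z^l\,h_l(n),\qquad Z=\Big({1-\rho\over1+\rho}\Big)^{1/2}\Big({\rho+\rho_0\over\rho-\rho_0}\Big)^{1/(2\rho_0)}.\tag{28}$$

Finally we come to the beta function. Following [3] we set $\Lambda^{-2}=V_0$. Then (25) gives

$${de^2\over d\log\Lambda}=-{4m\,e^4\over Q^2\sigma_0},\tag{29}$$

and (27) proves (C) for $c<25$.

At $c=25$ the background is flat and $V_0=u_0$. The beta function is then $-2\sqrt2\,e^3J_\mu(z)/J_{\mu+1}(z)$ with $\mu=m/2$ and $z=\sqrt2/e$. For $N=26$ this is the Bessel ratio of [7], where the opposite sign convention for $\log\Lambda$ is used. For large $\mu$ and fixed $z/\mu<1$, Debye's expansion gives $J_\mu/J_{\mu+1}\to(\mu+\sqrt{\mu^2-z^2})/z$. This is again (9), which completes the proof of (C).

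Formula (9) has a simple meaning. Without gravity the one-loop beta function is $-2me^4$, and $(1+\rho_0)/2=2/Q\alpha$. So at large $N$ the entire gravitational effect is the factor of [3], evaluated at the running central charge $c-3m^2e^2$. A running $Q$ appears at leading order in $\alpha'$ in [5]; here the replacement is exact. The divergence of the factor of [3] at $c=25$ comes only from expanding (9) in $m^2e^2/(25-c)$.

At finite $N$ we can find the second weak-coupling coefficient exactly, for $c<1$. For $l=0$, (3) reads

$$Q^2\big[s\psi\,\sigma_0(\sigma_0-v)-\nu\sigma_0(N\psi+s\psi')-2\nu s\psi\,\sigma_0'\big]+2={\cal O}(y^2).$$

To justify the right side, note that a higher-loop term of order $y$ would consist of one undifferentiated Riemann tensor and factors $\nabla\log V\propto\omega$. By (ii) some $\omega$ is contracted with the Riemann tensor, and this gives $\psi'={\cal O}(y^2)$.

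Using (21), on the branch of [8] we obtain

$$\sigma_0={1-\rho_0\over2}\Big[1+{y\over2}\Big(1-3\nu-4\epsilon\nu-{1+\nu\over\rho_0}\Big)+{\cal O}(y^2)\Big].$$

Since $y=m^2e^2/Q^2+{\cal O}(e^4)$, (29) becomes

$${de^2\over d\log\Lambda}=-m(1+\rho_0)e^4\Big\{1+\Big[2+{2m\over Q^2}+{m(m+1)\over2Q^2}\Big({1\over\rho_0}-1\Big)\Big]e^2+{\cal O}(e^4)\Big\}.\tag{30}$$

As $c\to-\infty$ this is the ordinary two-loop beta function, and at large $N$ it agrees with (9). The first two terms in the square bracket reproduce Dorn's formula [6]. The third is the effect of a running central charge that is linear in $e^2$. As stressed in [6], this coefficient depends on the prescription. Ours is minimal subtraction with the scale of [3].

To summarize, the flat O(26) background is one member of a family of regular solutions that exists to all orders for every $N\ge3$ and $c\le25$. Each member is unique, is computed by the quadrature (18), and for $c<25$ has the asymptotics required in [3]. At large $N$ the background, the dressed tensors and the beta function are the elementary expressions (20), (28) and (9).

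Several problems remain. We have not constructed the conformal field theory beyond perturbation theory. For the model (1) alone the curvature $K$ at the origin is $1/1800$ at $N=25$, but it is of order one at $N=3$, where the series is unlikely to be accurate. For $c>1$, $\rho$ is still imaginary at weak coupling, so (9) locates the $c=1$ barrier at $3m^2e^2=c-1$ but does not remove it. Operators with world-sheet derivatives have not been treated.
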